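\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bx}{\mathbf{x}}

\title{A Riccati equation and the stability of multi-kink solutions of the mKdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q53, 35B35; Secondary 37K35, 37K40}
\keywords{modified KdV equation, multi-kink, stability, asymptotic stability, Miura transform, Darboux transform}

\begin{document}

\begin{abstract}
We give a short proof of Mu\~noz's theorem on the $H^1$-stability and asymptotic stability of the even and odd multi-kinks of the defocusing modified Korteweg--de Vries equation. A chain of Miura transforms sends a perturbed multi-kink to a small solution of KdV. One estimate for a scalar Riccati equation shows that this small solution controls the perturbation pointwise. The resulting bound is linear in the size of the perturbation and uniform in the positions of the kinks. Uniqueness of multi-kinks follows from the same argument.
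\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the stability in the energy space of the multi-kinks of the defocusing modified Korteweg--de Vries (mKdV) equation
\begin{equation}\label{mKdV}
u_t+(u_{xx}-u^3)_x=0,\qquad u=u(t,x)\in\R,\quad (t,x)\in\R^2 .
\end{equation}
Fix $\beta>0$ and let $b:=1/(3\sqrt\beta)$. Two kinds of traveling waves satisfy $|u|\to b$ at infinity. The first is the \emph{kink} $\varphi(x+b^2t)$, where $\varphi(s):=b\tanh(bs/\sqrt2)$. The second is $\pm\big(b-\sqrt\beta\,Q_{c,\beta}(x+\tilde ct)\big)$, where
\[
Q_{c,\beta}(s):=\frac{3c}{1+(1-\frac92\beta c)^{1/2}\cosh(\sqrt c\,s)},\qquad 0<c<\frac2{9\beta},\qquad \tilde c:=\frac1{3\beta}-c,
\]
and $Q_{c,\beta}$ is the soliton of the Gardner equation. Multi-kinks are nonlinear superpositions of these waves. They were found by Grosse \cite{Gr}, and were studied through commutation methods by Gesztesy, Schweiger and Simon \cite{GSS}.

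We treat two cases together. Let $N\ge1$.
\begin{itemize}
\item In the \emph{even case}, $m:=N$ and solutions are taken in $C(\R,b+H^1(\R))$.
\item In the \emph{odd case}, $m:=N-1$ and solutions are taken in $C(\R,\varphi+H^1(\R))$.
\end{itemize}
A vector $\bc=(c_1,\dots,c_m)$ is \emph{admissible} if $0<c_1<\dots<c_m<\frac2{9\beta}$. Its velocity vector $\tilde\bc\in\R^N$ has entries $\tilde c_j=\frac1{3\beta}-c_j$ for $j\le m$, and $\tilde c_N=b^2$ in the odd case. The following definition is that of Mu\~noz \cite{Mu}.

\begin{defn}[Multi-kinks]\label{MK}
A solution $u$ of \eqref{mKdV} is an even, respectively odd, \emph{multi-kink} with admissible scaling $\bc$ if there are $\bx^\pm\in\R^N$ such that, as $t\to\pm\infty$,
\begin{equation}\label{even}
\Big\|u(t)-b+\sqrt\beta\sum_{j=1}^{N}Q_{c_j,\beta}(\cdot+\tilde c_jt+x_j^\pm)\Big\|_{H^1}\to0,
\end{equation}
respectively
\begin{equation}\label{odd}
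\Big\|u(t)-\varphi(\cdot+\tilde c_Nt+x_N^\pm)\mp\sqrt\beta\sum_{j=1}^{N-1}Q_{c_j,\beta}(\cdot+\tilde c_jt+x_j^\pm)\Big\|_{H^1}\to0 .
\end{equation}
\end{defn}

These solutions are explicit. Put $n:=m+1$ and $k:=b/\sqrt2$, so that $4k^2=\frac2{9\beta}$ and $6k^2=\frac1{3\beta}$. Consider scalings $0<\ka_1<\dots<\ka_n=k$ and positions $a_1,\dots,a_N\in\R$. In the even case, where $n=N+1$, we also set $a_n:=-\infty$. Let
\[
\theta_i:=\ka_i(y-a_i),\qquad s_i:=\tanh\theta_i\qquad(s_n\equiv1\text{ if }a_n=-\infty).
\]
Define $P_0:=1$ and, for $1\le j\le n$,
\begin{gather}
P_j:=\sum_{\ve\in\{\pm1\}^j}\ \prod_{i\le j}(1+\ve_is_i)\prod_{l<i\le j}(\ka_i-\ve_l\ve_i\ka_l),\label{P}\\
W_j(y;\ka,a):=\ka_js_j+\partial_y\log\frac{P_j}{P_{j-1}} .\label{W}
\end{gather}
The \emph{multi-kink profile} with scaling $\bc$ and positions $\bx\in\R^N$ is
\begin{equation}\label{U}
U(x;\bc,\bx):=\sqrt2\,W_n(x;\ka,a),\qquad 4\ka_j^2=c_j\ \ (j\le m),\qquad a_j=-x_j\ \ (j\le N).
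\end{equation}

\begin{thm}[Existence and uniqueness]\label{T1}
Let $\bc$ be admissible. For each $\bx^0\in\R^N$, the function $U(\cdot;\bc,\bx^0+\tilde\bc t)$ is a multi-kink, and the shifts $\bx^\pm-\bx^0$ depend only on $\beta$ and $\bc$. It is the only solution of \eqref{mKdV} that satisfies \eqref{even}, respectively \eqref{odd}, as $t\to-\infty$ with these $\bc$ and $\bx^-$.
\end{thm}

In particular, every multi-kink is of this form. The main result is the following.

\begin{thm}[Stability and asymptotic stability]\label{T2}
Let $\bc^0$ be admissible and $\ga>0$. In both the even and the odd case there are $\al_0,C>0$ with the following property. Let $\bx^0\in\R^N$, and let $u$ be a solution of \eqref{mKdV} with
\[
\al:=\|u(0)-U(\cdot;\bc^0,\bx^0)\|_{H^1(\R)}\le\al_0 .
\]
Then there are an admissible $\bc^\infty$ with $|\bc^\infty-\bc^0|\le C\al$ and a function $\bx\in C^1(\R,\R^N)$ such that
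\begin{equation}\label{stab}
\sup_{t\in\R}\Big\{\|u(t)-U(\cdot;\bc^0,\bx(t))\|_{H^1(\R)}+|\bx'(t)-\tilde\bc^\infty|\Big\}\le C\al
\end{equation}
and
\begin{equation}\label{astab}
\lim_{t\to\pm\infty}\Big\{\|u(t)-U(\cdot;\bc^\infty,\bx(t))\|_{H^1(\frac xt>\ga-\frac1{3\beta})}+|\bx'(t)-\tilde\bc^\infty|\Big\}=0 .
\end{equation}
\end{thm}

\noindent{\bf Remarks.}

\noindent 1. Theorems \ref{T1} and \ref{T2} contain the results of \cite{Mu} on the multi-kinks of \eqref{mKdV}, namely Theorems 1.2, 1.3, 1.5 and 1.6 there and their precise forms, Theorems 2.3 and 4.1. The region of convergence in \cite{Mu} corresponds to $\ga=c_1^0/10$.

\smallskip
\noindent 2. The statement above is somewhat stronger. The bound is linear in $\al$, the constants do not depend on $\bx^0$, and $\bc^\infty$ is the same in both time directions. Also, \eqref{astab} covers the odd case, for which \cite[Theorem 4.1]{Mu} announces asymptotic stability but displays only the orbital estimate.

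\smallskip
\noindent 3. Our argument uses the Miura transform throughout. It does not apply to the non-integrable equations that are also discussed in \cite{Mu}.

\medskip

The stability of one kink is due to Zhidkov \cite{Z} and to Merle and Vega \cite{MV}. For multi-kinks, the only earlier proof we know is that of \cite{Mu}. In the even case it passes to the Gardner equation and applies the theory of sums of solitons of Martel, Merle and Tsai \cite{MMT}, together with the asymptotic stability theorem of Martel and Merle \cite{MM2}. In the odd case it extends the method of \cite{MMT} to a kink with attached solitons, by means of localized masses and the coercivity of a linearized energy. Collisions are handled by continuity of the flow, and uniqueness by the method of Martel \cite{Ma}. For KdV multi-solitons, $L^2$-stability was proved along related lines in \cite{AMV}. Killip and Vi\c{s}an \cite{KV} later obtained orbital stability in $H^{-1}$, uniformly in the positions, from perturbation determinants and concentration compactness.

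The proof below needs no coercivity estimate, rigidity theorem, compactness argument or inverse scattering, and it does not distinguish colliding waves from separated ones. From the literature it takes only the well-posedness statements (WP1)--(WP2) of Section \ref{S2} and textbook facts on Schr\"odinger operators.

\subsection*{Idea of the proofs}
The profiles $W_1,\dots,W_n$ form a Darboux--Crum chain \cite{Cr,GSS}. Consecutive members have a common Miura image, and the chain starts from the zero solution of KdV. We show that a function close to $W_n$ is the top of a similar chain, which starts from a small $v_0\in L^2$. The flow preserves such chains, and $v_0$ evolves by KdV. Hence $v_0$ stays small and leaves the region occupied by the solitons. It then remains to climb back up the chain.

Going down and going up both amount to solving $\pm d'+2W_jd+d^2=f$. The key observation is that $P_j$ is bounded above and below, whatever the positions are. By \eqref{W}, a primitive of $W_j$ therefore equals $\ka_j|y-a_j|+O(1)$. So this Riccati equation behaves, uniformly, as it does around a single kink.

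The strategy of transferring stability through a Miura or B\"acklund transform is well known. See \cite{MV} for KdV, \cite{MP,KT} for the cubic Schr\"odinger equation, \cite{AM} for mKdV breathers, and \cite{HW} for a general discussion. Two works are closest to ours. Buckmaster and Koch \cite{BK} invert the Miura map around one kink by means of an exponentially decaying kernel, and Lemma \ref{Ric} is a variant of their estimate. Mizumachi \cite{Miz} uses the linearized chain to prove linear stability of KdV multi-solitons. Lemma \ref{small} is the monotonicity argument of Kato \cite{Ka} and Martel--Merle \cite{MM1}. What we add is the nonlinear iteration, with pointwise bounds that are uniform in the positions.

We prove Theorem \ref{T2} in Section \ref{S2} and Theorem \ref{T1} in Section \ref{S3}. The identities for the explicit profiles are checked in Appendix \ref{A}.

\section{Proof of Theorem \ref{T2}}\label{S2}

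\subsection*{Setting}
Write $u(t,x)=\sqrt2\,w(t,y)$ with $y=x+6k^2t$. Then \eqref{mKdV} becomes the case $\la=k$ of
\begin{equation}\label{G}
G_\la(w):=w_t+(w_{yy}-2w^3+6\la^2w)_y=0 .
\end{equation}
The Miura transforms $M^\pm_\la(w):=w^2\pm w_y-\la^2$ satisfy the classical identity \cite{Miu}
\begin{equation}\label{Miura}
v_t+v_{yyy}-6vv_y=(2w\pm\partial_y)\,G_\la(w),\qquad v=M_\la^\pm(w).
\end{equation}
By KdV we mean the equation $v_t+v_{yyy}-6vv_y=0$. We use two results on the Cauchy problem.

\begin{itemize}
\item[(WP1)] Let $\la>0$, let $B(y)$ be $\la$ or $\la\tanh y$, and let $s\ge1$ be an integer. For each datum in $B+H^s$, equation \eqref{G} has a unique solution in $C(\R,B+H^s)$. It depends continuously on the datum, uniformly on bounded time intervals. See \cite{KPV} for $B=\la$, \cite{MV,BK} for the kink, and \cite{Pa} for uniqueness in this class.
\item[(WP2)] The KdV flow on $H^4$ extends to a continuous map from $L^2$ to $C([-T,T],L^2)$ for every $T$, and it conserves the $L^2$ norm \cite{Bo}. We call its trajectories \emph{$L^2$-solutions}.
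\end{itemize}

The maps $M_\la^\pm$ are continuous from $B+H^1$ to $L^2$. Approximating by data in $B+H^5$ and using \eqref{Miura}, we find that they send solutions of \eqref{G} in $C(\R,B+H^1)$ to $L^2$-solutions of KdV.

Let $(\ka^0,a^0)$ correspond to $(\bc^0,\bx^0)$ through \eqref{U}. Let $K$ be the box of all $\ka$ with $\ka_n=k$ and $|\ka_j-\ka_j^0|\le r$ for $j<n$. Here $r>0$ is so small that $\frac34\ka_1^0\le\ka_1<\dots<\ka_n$ on $K$. Set $\nu:=\ka_1^0/2$, so that $2\ka_j\ge3\nu$ on $K$. Constants denoted by $C$ may depend on $K$ and $\ga$, but never on the positions or on time.

\begin{lem}[The profiles]\label{prof}
Let $\ka\in K$, $1\le j\le n$, $V_0:=0$ and $V_j:=-2\sum_{i\le j}\partial_yW_i$. The function $W_j$ depends only on $(\ka_i,a_i)_{i\le j}$, it belongs to $\ka_js_j+H^1$, and the following hold.
\begin{enumerate}
\item[(i)] $M^+_{\ka_j}(W_j)=V_{j-1}$ and $M^-_{\ka_j}(W_j)=V_j$.
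\item[(ii)] $|W_j|+|V_j|+|\partial_{a_i}W_j|\le C$. For $i<n$, $\|\partial_{\ka_i}V_j\|_{L^2}+\|\partial_{\ka_i}W_n\|_{H^1}\le C$.
\item[(iii)] For all $y,z\in\R$,
\[
\Big|\int_z^yW_j-\ka_j\big(|y-a_j|-|z-a_j|\big)\Big|\le C,
\]
where $|y-a_j|-|z-a_j|$ means $y-z$ if $a_j=-\infty$.
\item[(iv)] Let $j\le N$. Then $-\partial_{a_j}W_j\ge1/C$ on $[a_j-1,a_j+1]$. If $a_j\to\pm\infty$ with the other parameters fixed, then $W_j(a_j+z)\to\ka_j\tanh(\ka_jz+\omega_\pm)$ for all $z$, with some $\omega_\pm\in\R$.
\item[(v)] If $a_i=a_i(t)$ and $a_i'=4\ka_i^2$ for all $i\le N$, then $G_{\ka_j}(W_j)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
See Appendix \ref{A}.
\end{proof}

A \emph{chain} with scaling $\ka\in K$ is a family $(w_1,\dots,w_n)$ such that $w_j\in\ka_j\tanh+H^1$ for $j\le N$, $w_n\in k+H^1$ in the even case, and
\begin{equation}\label{chain}
M^-_{\ka_j}(w_j)=M^+_{\ka_{j+1}}(w_{j+1}),\qquad 1\le j<n .
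\end{equation}
We write $v_{j-1}:=M^+_{\ka_j}(w_j)\in L^2$. We call $w_n$ the \emph{top} of the chain and $v_0$ its \emph{remainder}. By (i), $(W_1,\dots,W_n)$ is a chain with remainder zero.

If $\la>0$, $w\in\la\tanh+H^1$ and $v=M_\la^-(w)$, then
\begin{equation}\label{fact}
\int g_y^2+(v+\la^2)g^2=\int(g_y+wg)^2,\qquad g\in H^1 .
\end{equation}
The right side vanishes exactly on the multiples of $\exp(-\int_0^yw)$, which belongs to $H^1$. Thus $-\la^2$ is the bottom of the spectrum of $-\partial_y^2+v$, and $v$ determines both $\la$ and $w$. Consequently \emph{a chain and its scaling are determined by the top}.

\subsection*{The Riccati estimate}

\begin{lem}\label{Ric}
Given $M>0$, there are $\delta,C>0$, depending only on $M$ and $\nu$, such that the following holds. Let $I=(z_0,z_1)$ with $-\infty\le z_0<z_1\le+\infty$. Let $p$ be continuous on $I$, with
\[
|p|\le M,\qquad \int_z^yp\ge3\nu(y-z)-M\quad\text{for all }z<y\text{ in }I .
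\]
If $\|f\|_{L^2(I)}\le\delta$, there is exactly one $d\in H^1(I)$ such that
\[
d'+pd+d^2=f,\qquad d(z_0)=0 .
\]
(The last condition is automatic if $z_0=-\infty$.) With $f$ extended by zero, it satisfies
\begin{equation}\label{Ricest}
|d|\le C\,e^{-2\nu|\cdot|}*|f|,\qquad |d'|\le|f|+C|d| .
\end{equation}
In particular $\|d\|_{H^1(I)}\le C\|f\|_{L^2(I)}$.
\end{lem}

\begin{proof}
Let $T_pf(y):=\int_{z_0}^y\exp(-\int_z^yp)f(z)\,dz$. The kernel is at most $e^{M-3\nu(y-z)}$, so $T_p$ is bounded from $L^2$ to $L^2\cap L^\infty$. For small $\delta$, the map $d\mapsto T_p(f-d^2)$ is therefore a contraction on a ball of radius $C\delta\le\nu$ in $L^2\cap L^\infty$. Its fixed point is a solution in $H^1(I)$. Reading the equation as $d'+(p+d)d=f$ gives $d=T_{p+d}f$, and \eqref{Ricest} follows because $|d|\le\nu$.

If $\hat d\in H^1(I)$ is another solution, then
\[
(d-\hat d)(y)=(d-\hat d)(z)\exp\Big(-\int_z^y(p+d+\hat d)\Big).
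\]
Let $z\to z_0$. The first factor tends to zero. The second stays bounded, also when $z_0=-\infty$, since $d+\hat d$ vanishes there. Hence $d=\hat d$.
\end{proof}

We apply the lemma to the equations
\begin{equation}\label{Rpm}
M_{\ka_j}^\pm(W_j+d)-M_{\ka_j}^\pm(W_j)=\pm d'+2W_jd+d^2=f .
\end{equation}
By Lemma \ref{prof}(ii) and (iii), its hypotheses hold with a uniform $M$ in each of the following situations.
\begin{enumerate}
\item[(a)] \emph{Sign $+$, with $d(z)=0$ and $|z-a_j|\le1$.} On $(z,\infty)$ take $p=2W_j$. On $(-\infty,z)$ use the unknown $-d(-y)$ and $p(y)=-2W_j(-y)$.
\item[(b)] \emph{Sign $+$, with $a_j=-\infty$.} Take $I=\R$ and $p=2W_j$.
\item[(c)] \emph{Sign $-$, with $a_j\in\R$.} On $(-\infty,a_j)$ use the unknown $-d$ and $p=-2W_j$. On $(a_j,\infty)$ use the unknown $d(-y)$ and $p(y)=2W_j(-y)$.
\end{enumerate}

\subsection*{Going down the chain}

\begin{prop}\label{down}
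If $\al:=\|w-W_n(\cdot;\ka^0,a^0)\|_{H^1}$ is small enough, then $w$ is the top of a chain with
\[
|\ka-\ka^0|+\|v_0\|_{L^2}\le C\al .
\]
\end{prop}

\begin{proof}
Let $V_j^0:=V_j(\cdot;\ka^0,a^0)$, $w_n:=w$ and $v_{n-1}:=M_k^+(w)$. By \eqref{Rpm}, the bound
\begin{equation}\label{ind}
\|v_j-V_j^0\|_{L^2}\le C\al
\end{equation}
holds for $j=n-1$. Assuming it for some $j\ge1$, we construct $\ka_j$ and $w_j$ and prove it for $j-1$. Since $V_0^0=0$, this is enough.

\smallskip
1. \emph{The scaling.} By \eqref{fact}, the spectrum of $-\partial_y^2+V_j^0$ starts at $-(\ka_j^0)^2$. For $g\in H^1$ with $\|g\|_{L^2}=1$ we have
\[
\Big|\int(v_j-V_j^0)g^2\Big|\le C\al\|g\|_{H^1}^2\le C\al\Big(\int (g_y^2+V_j^0g^2)+C\Big).
\]
Comparing Rayleigh quotients, we see that the spectrum of $-\partial_y^2+v_j$ starts at some $-\ka_j^2$ with $|\ka_j-\ka_j^0|\le C\al$. As $v_j\in L^2$, the essential spectrum is $[0,\infty)$. So $-\ka_j^2$ is an eigenvalue, with an eigenfunction $\chi\in H^2$.

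\smallskip
2. \emph{The function $w_j$.} Let $W$ be the profile $W_j$ with scalings $(\ka_1^0,\dots,\ka_{j-1}^0,\ka_j)$ and positions $a^0$. By Lemma \ref{prof}(i) and (ii), $M^+_{\ka_j}(W)=V^0_{j-1}$, and $f:=v_j-M^-_{\ka_j}(W)$ satisfies $\|f\|_{L^2}\le C\al$. Case (c) provides functions $d_\pm$ on $I_\pm:=\{\pm(y-a_j^0)>0\}$ with
\[
M^-_{\ka_j}(W+d_\pm)=v_j\ \text{ on }I_\pm,\qquad \|d_\pm\|_{H^1(I_\pm)}\le C\al .
\]
Then $\chi_\pm(y):=\exp\big(-\int_{a_j^0}^y(W+d_\pm)\big)$ solves $\chi_\pm''=(v_j+\ka_j^2)\chi_\pm$ on $I_\pm$. It tends to zero at $\pm\infty$ together with its derivative, and so does $\chi$. Their Wronskian is constant, hence zero, and therefore $\chi=\chi(a_j^0)\chi_\pm$ on $I_\pm$.

Since $\chi$ is $C^1$ and not identically zero, we get $d_+(a_j^0)=d_-(a_j^0)$. The two pieces thus form a function $d$ with $\|d\|_{H^1(\R)}\le C\al$. Set $w_j:=W+d$. Then $M^-_{\ka_j}(w_j)=v_j$, and $v_{j-1}:=M^+_{\ka_j}(w_j)$ satisfies
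\[
\|v_{j-1}-V^0_{j-1}\|_{L^2}=\|d'+2Wd+d^2\|_{L^2}\le C\al .\qedhere
\]
\end{proof}

\subsection*{Going up the chain}
Let $E(y):=e^{-\nu|y|}$. Fix $\zeta\in C_c^\infty(-1,1)$ with $\zeta\ge0$ and $\int\zeta=1$. For a chain with scaling $\ka$, and for positions $a$, put
\[
d_j:=w_j-W_j(\cdot;\ka,a)\in H^1\quad(j\le n),\qquad F_j(a_1,\dots,a_j):=\int d_j\,\zeta(\cdot-a_j)\quad(j\le N).
\]

\begin{prop}\label{up}
For every chain with $\ka\in K$ and $\|v_0\|_{L^2}$ small enough, there is a unique $(a_1,\dots,a_N)\in\R^N$ with $F_1=\dots=F_N=0$. At this point $\partial_{a_j}F_j\ge1/C$ for $j\le N$, and
\begin{equation}\label{point}
|d_j|\le C\,E*|v_0|,\qquad |d_j'|\le C\big(|v_0|+E*|v_0|\big),\qquad 1\le j\le n .
\end{equation}
\end{prop}

\begin{proof}
We argue by induction on $j$. Suppose that $a_1,\dots,a_{j-1}$ have been found and that $f:=v_{j-1}-V_{j-1}$ satisfies
\begin{equation}\label{f}
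|f|\le C\big(|v_0|+E*|v_0|\big).
\end{equation}
This is trivial for $j=1$. Note that \eqref{f} gives $\|f\|_{L^2}\le C\|v_0\|_{L^2}$. For any value of $a_j$, the function $d_j$ solves \eqref{Rpm} with the sign $+$ and this $f$.

Let $j\le N$. As $a_j\to\pm\infty$, the integral $\int w_j\zeta(\cdot-a_j)$ tends to $\pm\ka_j$. By Lemma \ref{prof}(iv), the integral $\int W_j\zeta(\cdot-a_j)$ has limits in $(-\ka_j,\ka_j)$. So $a_j\mapsto F_j$ changes sign. Let $a_j$ be any of its zeros. Then $d_j$ vanishes at some $z$ with $|z-a_j|\le1$, and we are in case (a). If instead $j=N+1$, we are in case (b).

In either case \eqref{Ricest} applies to $d_j$. Together with \eqref{f} and the inequality $e^{-2\nu|\cdot|}*E\le CE$, it yields \eqref{point}. If $j<n$, then $v_j-V_j=f-2d_j'$, so \eqref{f} holds at the next step.

Finally, let $j\le N$. By Lemma \ref{prof}(iv) and \eqref{point}, at every zero of $F_j$,
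\[
\partial_{a_j}F_j=-\int\partial_{a_j}W_j\,\zeta(\cdot-a_j)-\int d_j\,\zeta'(\cdot-a_j)\ge\frac1C-C\|v_0\|_{L^2}\ge\frac1{2C}.
\]
A function that increases through each of its zeros has at most one, so $a_j$ is unique.
\end{proof}

\subsection*{Small solutions of KdV}

\begin{lem}\label{small}
Let $\ga>0$, and let $v$ be an $L^2$-solution of KdV whose norm is small enough in terms of $\ga$. Then $\|v(t)\|_{L^2(y/t>\ga)}\to0$ as $t\to\pm\infty$.
\end{lem}

\begin{proof}
Since $v(-t,-y)$ is also a solution, it suffices to consider $t\to+\infty$. Let $\rho(y):=1+\tanh(\sqrt\ga\,y/4)$. Then $\rho'''\le\frac\ga4\rho'$ and $|(\sqrt{\rho'})'|\le C\sqrt{\rho'}$. Evaluate $\rho$ and its derivatives at $y-\ga(t+T)/2$, where $T>0$. For a smooth solution,
\[
\frac d{dt}\int v^2\rho=\int\Big(-3v_y^2-\frac\ga2v^2-4v^3\Big)\rho'+\int v^2\rho'''\le-\int\Big(3v_y^2+\frac\ga4v^2+4v^3\Big)\rho' .
\]
With $g:=v\sqrt{\rho'}$,
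\[
\int|v|^3\rho'\le\|v\|_{L^2}\|g\|_{L^\infty}\|g\|_{L^2}\le C\|v\|_{L^2}\int(v_y^2+v^2)\rho' .
\]
Hence $\int v^2\rho$ is nonincreasing when $\|v\|_{L^2}$ is small. By (WP2), the same is true for $L^2$-solutions. Comparing the times $T$ and $0$, we obtain
\[
\int_{y>\ga T}v^2(T,y)\,dy\le\int v^2(0,y)\,\rho(y-\ga T/2)\,dy .
\]
The right side tends to zero as $T\to+\infty$ by dominated convergence.
\end{proof}

\subsection*{End of the proof}
Decreasing $\ga$ only strengthens the theorem, so we assume $\ga\le(\ka_1^0)^2$.

\smallskip
1. \emph{The flow preserves chains.} By Proposition \ref{down}, $w(0)$ is the top of a chain with $|\ka-\ka^0|+\|v_0\|_{L^2}\le C\al$. Let $w_j(t)$ solve $G_{\ka_j}(w_j)=0$ with the $j$-th member of this chain as datum. In particular $w_n(t)=w(t)$. The two sides of \eqref{chain} are $L^2$-solutions of KdV that agree at $t=0$, so they agree for all $t$. Thus $(w_j(t))_j$ is a chain with the same scaling $\ka$. Its remainder $v_0(t)$ is an $L^2$-solution of KdV, and $\|v_0(t)\|_{L^2}\le C\al$.

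\smallskip
2. \emph{The positions.} Proposition \ref{up} now gives positions $a(t)$ and errors $d_j(t)$ that satisfy \eqref{point}. Write $\zeta_j:=\zeta(\cdot-a_j)$. By \eqref{G}, each $F_j$ is a $C^1$ function of $(t,a)$, with
\[
\partial_tF_j=\int w_j\zeta_j'''+(6\ka_j^2w_j-2w_j^3)\zeta_j' .
\]
At $(t,a(t))$ the matrix $(\partial_{a_i}F_j)$ is triangular and bounded, and its diagonal entries are at least $1/C$. The implicit function theorem and the uniqueness of $a(t)$ show that $a$ is $C^1$. Let $\mu_i:=a_i'-4\ka_i^2$. Differentiating $F_j=0$ in time and using Lemma \ref{prof}(v), we get
\[
\sum_{i\le j}\mu_i\,\partial_{a_i}F_j=-\partial_tF_j-\sum_{i\le j}4\ka_i^2\,\partial_{a_i}F_j
=\int 2\big(w_j^3-W_j^3-\ka_j^2d_j\big)\zeta_j'-d_j\zeta_j''' .
\]
The functions $w_j$ and $W_j$ are uniformly bounded. Solving the triangular system therefore gives
\begin{equation}\label{mod}
\sum_{j\le N}|a_j'(t)-4\ka_j^2|\le C\sum_{j\le N}\|d_j(t)\|_{L^2(|y-a_j(t)|<1)} .
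\end{equation}

\smallskip
3. \emph{Stability.} Set $c_j^\infty:=4\ka_j^2$ for $j\le m$ and $x_j(t):=6k^2t-a_j(t)$ for $j\le N$. Then
\[
u(t,x)-U(x;\bc^\infty,\bx(t))=\sqrt2\,d_n(t,x+6k^2t),\qquad x_j'-\tilde c_j^\infty=-\mu_j .
\]
By \eqref{point} and Young's inequality, $\|d_j(t)\|_{H^1}\le C\al$ for all $j$ and $t$. Then $|\mu_j|\le C\al$ by \eqref{mod}. By Lemma \ref{prof}(ii), replacing $\bc^\infty$ by $\bc^0$ in $U$ costs at most $C\al$ in $H^1$. This proves \eqref{stab}.

\smallskip
4. \emph{Asymptotic stability.} In \eqref{point}, split $v_0(t)$ into its parts on $\{y/t>\ga/2\}$ and on the complement. The complement lies at distance $\ga|t|/2$ from $\{y/t>\ga\}$. Hence
\[
\|d_j(t)\|_{H^1(y/t>\ga)}\le C\|v_0(t)\|_{L^2(y/t>\ga/2)}+Ce^{-\nu\ga|t|/2}\|v_0(t)\|_{L^2}.
\]
By Lemma \ref{small}, this tends to zero as $t\to\pm\infty$. Moreover $a_j'\ge4\ka_1^2-C\al\ge2\ga$. So for large $|t|$ the intervals in \eqref{mod} lie inside $\{y/t>\ga\}$, and $\mu_j(t)\to0$. Since $y/t=x/t+\frac1{3\beta}$, we obtain \eqref{astab}. \qed

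\section{Proof of Theorem \ref{T1}}\label{S3}

\noindent{\bf Existence.}
Let $a_i(t):=-x_i^0+4\ka_i^2t$. By Lemma \ref{prof}(v),
\[
U(x;\bc,\bx^0+\tilde\bc t)=\sqrt2\,W_n(x+6k^2t;\ka,a(t))
\]
solves \eqref{mKdV}. To find its asymptotics, write \eqref{W} as
\[
W_n=ks_n+\sum_{i\le N}\ka_i(1-s_i^2)\,\partial_{s_i}\log\frac{P_n}{P_{n-1}} .
\]
Fix $i$, translate by $a_i(t)$, and let $t\to\pm\infty$. For $l\ne i$, the function $s_l$ tends pointwise to a sign $\sigma_l$. In the even case $\sigma_n=1$, and in the odd case $\sigma_n=\mp1$. By dominated convergence, the $i$-th term of the sum converges in $H^1$ to $\partial_y\log(P_n/P_{n-1})$, computed with $s_l$ frozen at $\sigma_l$ for all $l\neq i$. In what follows, $A,B,D>0$ and $\omega,\omega'\in\R$ depend only on $\ka$, $i$ and these signs.

If $i<n$, then \eqref{P} gives, after freezing,
\begin{align*}
P_{n-1}&=A(1+s_i)+B(1-s_i),\\
P_n&=D\big[A(k-\sigma_n\ka_i)(1+s_i)+B(k+\sigma_n\ka_i)(1-s_i)\big].
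\end{align*}
Hence $P_n/P_{n-1}=D\big(k-\sigma_n\ka_i\tanh(\theta_i+\omega)\big)$ with $e^{2\omega}=A/B$, and
\[
\sqrt2\,\partial_y\log\frac{P_n}{P_{n-1}}=\frac{-2\sqrt2\,\sigma_n\ka_i^2}{k+\sqrt{k^2-\ka_i^2}\,\cosh(2\theta_i+\omega')}
=-\sigma_n\sqrt\beta\,Q_{c_i,\beta}\Big(y-a_i+\frac{\omega'}{2\ka_i}\Big).
\]
Here we used $c_i=4\ka_i^2$ and $18\beta k^2=1$.

The index $i=n$ occurs only in the odd case. Then the frozen quotient has the form $P_n/P_{n-1}=A(1+s_n)+B(1-s_n)$, and
\[
\sqrt2\Big(ks_n+\partial_y\log\frac{P_n}{P_{n-1}}\Big)=\sqrt2\,k\tanh(\theta_n+\omega)=\varphi\Big(y-a_n+\frac\omega k\Big).
\]
In the even case $\sqrt2\,ks_n=b$. Since $y-a_i(t)=x+\tilde c_it+x_i^0$, this proves \eqref{even} and \eqref{odd}, with shifts that depend only on $\beta$ and $\bc$.

\medskip
\noindent{\bf Uniqueness.}
Let $u$ have the same asymptotics as $t\to-\infty$ as the solution above, whose scaling we now denote by $\ka^0$. Let $w$ correspond to $u$ as in Section \ref{S2}. Then
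\[
\al(T):=\|w(T)-W_n(\cdot;\ka^0,a(T))\|_{H^1}\to0\qquad\text{as }T\to-\infty .
\]
Apply Proposition \ref{down} at a very negative time $T$, and let the chain evolve as in Step 1 above. We find that $w(0)$ is the top of a chain with $|\ka-\ka^0|+\|v_0\|_{L^2}\le C\al(T)$, where $C$ does not depend on $T$. A chain is determined by its top, so letting $T\to-\infty$ gives $\ka=\ka^0$ and $v_0=0$.

By \eqref{point} and \eqref{mod}, it follows that $w(t)=W_n(\cdot;\ka^0,\hat a(t))$ with $\hat a_j'=4(\ka_j^0)^2$. Thus $u=U(\cdot;\bc,\hat\bx+\tilde\bc t)$ for some $\hat\bx\in\R^N$. Comparing the asymptotics as $t\to-\infty$ gives $\hat\bx=\bx^0$. \qed

\appendix

\section{Proof of Lemma \ref{prof}}\label{A}

\noindent{\bf Proof of (ii) and (iii).}
In \eqref{P}, the weights $\prod_i(1+\ve_is_i)$ are nonnegative and add up to $2^j$. Every other factor is at least $\ka_i-\ka_l>0$. Hence $L_j:=\log(P_j/P_{j-1})$ is a smooth function of $(\ka,s)$ near the compact set $K\times[-1,1]^n$, and is bounded there with all its derivatives. Integrating $W_j=\ka_js_j+\partial_yL_j$ gives (iii).

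Call a function \emph{localized} if it has the form $\sum_{i\le N}(1-s_i^2)g_i(\ka,s)$ with $g_i$ smooth. We have
\[
\partial_ys_i=-\partial_{a_i}s_i=\ka_i(1-s_i^2),\qquad \partial_{\ka_i}s_i=(y-a_i)(1-s_i^2).
\]
So $W_j-\ka_js_j$ and $V_j$ are localized, and this class is stable under $\partial_y$ and $\partial_{a_i}$. A localized function and its first derivatives in $\ka$ are bounded by $C\sum_{i\le N}(1+|y-a_i|)(1-s_i^2)$. This gives (ii), and also $W_j-\ka_js_j\in H^1$.

\medskip
\noindent{\bf Proof of (i).}
This is Crum's argument \cite{Cr}. Let $\eta_i:=e^{\theta_i}+(-1)^{i-1}e^{-\theta_i}$ and $\Gamma_i:=\cosh\theta_i$. If $a_n=-\infty$, take instead $\eta_n:=2e^{ky}$ and $\Gamma_n:=e^{ky}$. In all cases
\[
\partial_y^r\eta_i=\Gamma_i\sum_{\ve=\pm1}\ve^{i-1}(\ve\ka_i)^r(1+\ve s_i),\qquad r\ge0 .
\]
By Vandermonde's formula, the Wronskian of $\eta_1,\dots,\eta_j$ is $\tau_j=\Gamma_1\cdots\Gamma_jP_j>0$. Therefore, with $\tau_0:=1$,
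\[
\psi_j:=\tau_j/\tau_{j-1}=\Gamma_je^{L_j},\qquad W_j=\psi_j'/\psi_j .
\]

Let $D_0:=1$ and $D_j:=(\partial_y-W_j)D_{j-1}$. Assume that $D_{j-1}$ annihilates $\eta_1,\dots,\eta_{j-1}$ and that
\[
-D_{j-1}\partial_y^2=(-\partial_y^2+V_{j-1})D_{j-1}.
\]
This is trivial for $j=1$. A monic differential operator is determined by its kernel, so $D_{j-1}\eta$ is the Wronskian of $\eta_1,\dots,\eta_{j-1},\eta$ divided by $\tau_{j-1}$. In particular $D_{j-1}\eta_j=\psi_j$. Since $\eta_j''=\ka_j^2\eta_j$, we get $\psi_j''=(V_{j-1}+\ka_j^2)\psi_j$. This says that $M^+_{\ka_j}(W_j)=V_{j-1}$, and then $M^-_{\ka_j}(W_j)=V_{j-1}-2W_j'=V_j$.

The operator $D_j$ annihilates $\eta_1,\dots,\eta_j$. The identity
\[
(\partial_y-W)(-\partial_y^2+W^2+W')=(-\partial_y^2+W^2-W')(\partial_y-W),
\]
with $W=W_j$, carries the intertwining relation from $j-1$ to $j$. This closes the induction.

\medskip
\noindent{\bf Proof of (iv).}
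The potential $V_{j-1}$ does not depend on $a_j$. By (i), $h:=\partial_{a_j}W_j$ solves $h'+2W_jh=0$, so it is a multiple of $\psi_j^{-2}$. Also $h=\partial_y(\partial_{a_j}\log\psi_j)$, and $\partial_{a_j}\log\psi_j\to\mp\ka_j$ as $y\to\pm\infty$. Hence $\int h=-2\ka_j$, that is,
\[
-h=2\ka_j\,\psi_j^{-2}\Big/\int\psi_j^{-2}.
\]
The lower bound follows because $\psi_j/\cosh\theta_j=e^{L_j}$ is bounded above and below.

Now let $a_j\to\pm\infty$ with $y-a_j$ fixed. Then $s_l\to\pm1$ for $l<j$. In the limit, $P_j/P_{j-1}=A(1+s_j)+B(1-s_j)$ with $A,B>0$. So $W_j$ tends to $\partial_y\log(Ae^{\theta_j}+Be^{-\theta_j})=\ka_j\tanh(\theta_j+\omega_\pm)$.

\medskip
\noindent{\bf Proof of (v).}
Assume that $V_{j-1}$ solves KdV, which is trivial for $j=1$. By (i) and \eqref{Miura}, $R:=G_{\ka_j}(W_j)$ satisfies $R_y+2W_jR=0$. At each time, $R$ is therefore a multiple of $\psi_j^{-2}$.

If $a_j=-\infty$, then $R$ is bounded and $\psi_j^{-2}$ is not, so $R=0$. Otherwise, write
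\[
R=\partial_y\big(\partial_t\log\psi_j+W_j''-2W_j^3+6\ka_j^2W_j\big).
\]
As $y\to\pm\infty$, the bracket tends to $\mp4\ka_j^3\pm4\ka_j^3=0$. Thus $\int R=0$, and again $R=0$. By \eqref{Miura}, $V_j=M^-_{\ka_j}(W_j)$ then solves KdV, and the induction continues. \qed

\begin{thebibliography}{99}

\bibitem{AM} M.~A. Alejo and C.~Mu\~noz, \emph{Dynamics of complex-valued modified KdV solitons with applications to the stability of breathers}, Anal. PDE 8 (2015), 629--674.

\bibitem{AMV} M.~A. Alejo, C.~Mu\~noz and L.~Vega, \emph{The Gardner equation and the $L^2$-stability of the $N$-soliton solution of the Korteweg--de Vries equation}, Trans. Amer. Math. Soc. 365 (2013), 195--212.

\bibitem{Bo} J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. II. The KdV equation}, Geom. Funct. Anal. 3 (1993), 209--262.

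\bibitem{BK} T.~Buckmaster and H.~Koch, \emph{The Korteweg--de Vries equation at $H^{-1}$ regularity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015), 1071--1098.

\bibitem{Cr} M.~M. Crum, \emph{Associated Sturm--Liouville systems}, Quart. J. Math. Oxford (2) 6 (1955), 121--127.

\bibitem{GSS} F.~Gesztesy, W.~Schweiger and B.~Simon, \emph{Commutation methods applied to the mKdV-equation}, Trans. Amer. Math. Soc. 324 (1991), 465--525.

\bibitem{Gr} H.~Grosse, \emph{Solitons of the modified KdV equation}, Lett. Math. Phys. 8 (1984), 313--319.

\bibitem{HW} A.~Hoffman and C.~E. Wayne, \emph{Orbital stability of localized structures via B\"acklund transformations}, arXiv:1211.2836.

\bibitem{Ka} T.~Kato, \emph{On the Cauchy problem for the (generalized) Korteweg--de Vries equation}, Studies in Applied Mathematics, Adv. Math. Suppl. Stud. 8, Academic Press, 1983, 93--128.

\bibitem{KPV} C.~E. Kenig, G.~Ponce and L.~Vega, \emph{Well-posedness and scattering results for the generalized Korteweg--de Vries equation via the contraction principle}, Comm. Pure Appl. Math. 46 (1993), 527--620.

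\bibitem{KV} R.~Killip and M.~Vi\c{s}an, \emph{Orbital stability of KdV multisolitons in $H^{-1}$}, Comm. Math. Phys. 389 (2022), 1445--1473.

\bibitem{KT} H.~Koch and D.~Tataru, \emph{Multisolitons for the cubic NLS in 1-d and their stability}, arXiv:2008.13352.

\bibitem{Ma} Y.~Martel, \emph{Asymptotic $N$-soliton-like solutions of the subcritical and critical generalized Korteweg--de Vries equations}, Amer. J. Math. 127 (2005), 1103--1140.

\bibitem{MM1} Y.~Martel and F.~Merle, \emph{Asymptotic stability of solitons for subcritical generalized KdV equations}, Arch. Ration. Mech. Anal. 157 (2001), 219--254.

\bibitem{MM2} Y.~Martel and F.~Merle, \emph{Asymptotic stability of solitons of the gKdV equations with general nonlinearity}, Math. Ann. 341 (2008), 391--427.

\bibitem{MMT} Y.~Martel, F.~Merle and T.-P. Tsai, \emph{Stability and asymptotic stability in the energy space of the sum of $N$ solitons for subcritical gKdV equations}, Comm. Math. Phys. 231 (2002), 347--373.

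\bibitem{MV} F.~Merle and L.~Vega, \emph{$L^2$ stability of solitons for KdV equation}, Int. Math. Res. Not. 2003, no.~13, 735--753.

\bibitem{Miu} R.~M. Miura, \emph{Korteweg--de Vries equation and generalizations. I. A remarkable explicit nonlinear transformation}, J. Math. Phys. 9 (1968), 1202--1204.

\bibitem{Miz} T.~Mizumachi, \emph{Asymptotic stability of $N$-solitons of the FPU lattices}, arXiv:0906.1320.

\bibitem{MP} T.~Mizumachi and D.~Pelinovsky, \emph{B\"acklund transformation and $L^2$-stability of NLS solitons}, Int. Math. Res. Not. 2012, no.~9, 2034--2067.

\bibitem{Mu} C.~Mu\~noz, \emph{The Gardner equation and the stability of multi-kink solutions of the mKdV equation}, arXiv:1106.0648 (2011).

\bibitem{Pa} J.~M. Palacios, \emph{Local well-posedness for the gKdV equation on the background of a bounded function}, arXiv:2104.15126.

\bibitem{Z} P.~E. Zhidkov, \emph{Korteweg--de Vries and nonlinear Schr\"odinger equations: qualitative theory}, Lecture Notes in Math. 1756, Springer, 2001.

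\end{thebibliography}

\end{document}
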